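\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\normalfont(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{ThmMain}}
\newtheorem*{thmB}{Theorem \ref{ThmLower}}
\newtheorem*{corA}{Corollary \ref{CorQuot}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
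\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Quot}{\mathrm{Quot}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{On the irreducibility of the variety of commuting triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the variety of triples of commuting $n\times n$ matrices is irreducible for $n\leq 14$, over an algebraically closed field of any characteristic. This was known for $n\leq 10$ in characteristic zero, and had been announced for $n=11$. It follows that the Quot schemes of at most $14$ points on $\bA^3$ are irreducible. The proof compares two estimates for the dimension of a hypothetical second component. The lower bound comes from invariant hyperplanes, and the upper bound from modules over a polynomial ring in two variables.
\end{abstract}

\maketitle

\section*{Introduction}

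The variety $C(e,n)$ of $e$-tuples of commuting $n\times n$ matrices over an algebraically closed field $\kk$ parametrizes the $\kk[x_1,\ldots,x_e]$-module structures on $\kk^n$. The closure of the set of simultaneously diagonalizable tuples is an irreducible component, called the principal component. Motzkin and Taussky \cite{MT} and Gerstenhaber \cite{Ge} proved that there are no other components when $e=2$. For $e\geq 4$, there are others exactly when $n\geq 4$, see \cite{Gu}.

The remaining case is that of $C_n=C(3,n)$. Guralnick \cite{Gu} showed that $C_n$ is reducible for $n\geq 32$, and the method of Holbrook and Omladi\v{c} \cite{HO} lowers this to $n\geq 29$, cf.\ \cite[p.~238]{NS}. In the other direction, irreducibility was proved for $n=4$ by Guralnick and Sethuraman \cite{GS}. In characteristic zero it was then proved for $n=5$ by Holbrook and Omladi\v{c} \cite{HO}, for $n=6$ by Omladi\v{c} \cite{Om}, for $n=7$ by Han \cite{Han}, and for $n=8,9,10$ by \v{S}ivic \cite{S1,S2,S3}. These proofs construct perturbations of a triple according to the Jordan form of one of its matrices. The following question appears, in terms of Quot schemes, in Jelisiejew's list of open problems. That list also reports an unpublished proof by \v{S}ivic of the case $n=11$.

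\begin{question}[{\cite[Problem IX]{Je}}]\label{Q}
What is the least $n$ for which $C_n$ is reducible?
\end{question}

Our main result settles the first three open cases, $n=12,13,14$. Its proof also covers all smaller sizes, with no assumption on the characteristic and no computer calculation.

\begin{thmA}
The variety $C_n$ is irreducible for all $n\leq 14$.
\end{thmA}

Thus, any three commuting complex matrices of size at most $14$ can be approximated by simultaneously diagonalizable ones. We do not answer Question \ref{Q} in full: the cases $15\leq n\leq 28$ remain open.

Commuting matrices are closely related to Hilbert and Quot schemes of points, see \cite{JS}, and we obtain the following consequence.

\begin{corA}
For $n\leq 14$ and every $q\geq 1$, the scheme $\Quot^n(\mathcal{O}_{\bA^3}^{\oplus q})$ is irreducible.
\end{corA}

For $q=1$ this is the Hilbert scheme $\Hilb^n\bA^3$, whose irreducibility was proved for $n\leq 11$ in characteristic zero in \cite{DJNT}.

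We argue by induction on $n$, and we never write down a perturbation. The principal component has dimension $n^2+2n$. The first step shows that, when $C_n$ first becomes reducible, the other components cannot be much smaller.

\begin{thmB}
Let $n$ be the least integer such that $C_n$ is reducible, and let $Z\subseteq C_n$ be a non-principal component whose general module has $a$ minimal generators. Then
$$\dim Z\geq n^2+2n-2a-1.$$
\end{thmB}

To bound $\dim Z$ from above, we view a triple $(x,y,z)$ as a $\kk[y,z]$-module together with an endomorphism. We show that modules with many endomorphisms lie in strata of high codimension. For $n\leq 14$, the resulting upper bound is incompatible with a slightly sharper form of Theorem \ref{ThmLower}.

Induction by modifications of colength one, and stratification by the number of generators and the socle dimension, were used by Ellingsrud and Lehn \cite{EL} for Quot schemes on surfaces. For cyclic $\kk[y,z]$-modules, the dimensions of the Hilbert function strata go back to Brian\c{c}on \cite{Br} and Iarrobino \cite{Ia}. Dimension bounds on $\bA^3$ by means of homomorphisms over $\kk[y,z]$ appear in \cite[Section 4]{RS}.

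\medskip
\noindent{\bf Organization.}
Section \ref{SecGeneral} fixes the notation and describes the general point of a first non-principal component. Theorem \ref{ThmLower} is proved in Section \ref{SecHyperplanes}. Section \ref{SecStrata} estimates the dimensions of strata of commuting pairs, and Section \ref{SecEnd} estimates their endomorphism algebras. The bounds are compared in Section \ref{SecIrreducibility}.

\section{The general module}\label{SecGeneral}

Let $S=\kk[x,y,z]$ and $R=\kk[y,z]$, with maximal ideals $\mm=(x,y,z)$ and $\nn=(y,z)$. We write $S_i$ and $R_i$ for the spaces of forms of degree $i$, and set $V=R_1$. A matrix is denoted by the same letter as the variable acting through it. All parameter spaces carry the reduced structure.

\begin{definition}\label{DefInvariants}
Let $N$ be the $R$-module defined by a pair of commuting nilpotent $n\times n$ matrices. Set $N_i=\nn^iN/\nn^{i+1}N$ and $\gr N=\bigoplus N_i$, and let $\soc N=0:_N\nn$. For $i\geq 0$ define
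$$
h_i=\dim N_i,\qquad s_i=\dim\frac{\soc N\cap\nn^iN}{\soc N\cap\nn^{i+1}N},\qquad d_i=h_{i+1}-h_i+s_i .
$$
The number of generators of $N$ is $\sigma=h_0$, and its socle has dimension $\tau=\sum s_i$. We abbreviate $t=\tau-\sigma$.

For $v\in\bP^1=\mathrm{Proj}\,R$, let $\ell_v\in V$ be a nonzero form vanishing at $v$. Define
$$
c_i(v)=\dim N_i/\ell_vN_{i-1}\quad (i\geq 1),\qquad c=\max_v c_1(v).
$$
\end{definition}

The module $\gr N/\ell_v\gr N$ is generated in degree $0$ over a polynomial ring in one variable. Together with the definitions, this gives
\begin{equation}\label{EqBasic}
\sigma\geq c_1(v)\geq c_2(v)\geq\cdots,\qquad h_1\leq\sigma+c,\qquad \sum_{i\geq0} d_i=t.
\end{equation}

We will use twice a standard fact about spaces of matrices of bounded rank, cf.\ \cite{Fl}.

\begin{lemma}\label{LemRank}
Let $F,G$ be linear maps between two finite-dimensional vector spaces. If $\rank(F+\lambda G)\leq\rank F$ for all $\lambda\in\kk$, then $G(\ker F)\subseteq\mathrm{im}\,F$.
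\end{lemma}

\begin{proof}
Suppose that $Fw=0$ and $Gw\notin\mathrm{im}\,F$, and let $Fw_1,\ldots,Fw_\rho$ be a basis of $\mathrm{im}\,F$. The $\rho+1$ vectors $(F+\lambda G)w_i$ and $Gw$ are independent for $\lambda=0$, hence for general $\lambda$. For $\lambda\neq0$ they lie in the image of $F+\lambda G$, a contradiction.
\end{proof}

The triples in which $x$ has distinct eigenvalues form a dense open subset of the principal component of $C_n$. Hence this component has dimension $n^2+2n$. Every component of $C_n$ is stable under conjugation, under the action of $\GL_3$ on the span of the three matrices, and under adding scalar matrices, because these groups are connected.

\begin{lemma}\label{LemElementary}
Let $n$ be the least integer such that $C_n$ is reducible, and let $Z\subseteq C_n$ be a non-principal component. Each matrix of each triple in $Z$ has a single eigenvalue. The set $Z_0\subseteq Z$ of nilpotent triples is irreducible, and $\dim Z=\dim Z_0+3$.
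\end{lemma}

\begin{proof}
If a matrix of a triple has two eigenvalues, then the triple is a direct sum of smaller ones. By minimality of $n$, it lies in the principal component. Thus the first claim holds on a dense open subset of $Z$, and it is a closed condition. Adding scalars defines a finite bijective morphism $Z_0\times\bA^3\to Z$, which proves the other claims.
\end{proof}

\begin{setup}\label{Setup}
From now on, $n$, $Z$ and $Z_0$ are as in Lemma \ref{LemElementary}; note that $n\geq2$. We fix a general triple $(x,y,z)\in Z_0$. In particular, it lies on no component of $C_n$ other than $Z$. Let $M$ be the corresponding $S$-module, and let $a=\dim M/\mm M$. Let $N$ be $M$ viewed as an $R$-module, with invariants as in Definition \ref{DefInvariants}.

Transposition permutes the non-principal components and exchanges $\sigma$ with $\tau$. We may therefore assume that $t\geq 0$.
\end{setup}

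\begin{prop}\label{PropLocal}
The algebra $\End_R(N)$ is local, and its radical is
$$\rr=\{\varphi\,:\,(\varphi,y,z)\in Z_0\}.$$
Moreover, $\soc N\subseteq\nn N$ and $\sigma\geq2$.
\end{prop}

\begin{proof}
The triples $(\varphi,y,z)$ with $\varphi\in\End_R(N)$ form an irreducible subset of $C_n$ containing $(x,y,z)$, so they lie in $Z$. Hence every $\varphi$ has a single eigenvalue, and the first statement follows. In particular, $N$ is indecomposable. A socle element outside $\nn N$ would span a direct summand, so there is none.

Suppose that $\sigma=1$. Then $x=g(y,z)$ for a polynomial $g$. The variety of commuting pairs $(y',z')$ is irreducible \cite{MT}, so all the triples $(g(y',z'),y',z')$ lie in $Z$. This is impossible, since $y'$ may have distinct eigenvalues.
\end{proof}

It follows that $s_0=0$ and $\sigma+\tau\leq n$. We set
$$
d=d_0=h_1-\sigma,\qquad m=n-\sigma-\tau\geq0 .
$$

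\section{Invariant hyperplanes}\label{SecHyperplanes}

In this section we bound $\dim Z$ from below, using the irreducibility of $C_{n-1}$.

The submodules $H\subseteq M$ of codimension one are the hyperplanes containing $\mm M$, so they form a projective space $\bP^{a-1}$. We have $\mm^2M\subseteq\mm H$. Thus, for any $g\in M\setminus H$, there is a surjection
\begin{equation}\label{EqEpsilon}
S_1\longrightarrow\mm M/\mm H,\qquad \ell\longmapsto\ell g,
\end{equation}
whose kernel does not depend on $g$. Let $\varepsilon\leq3$ be the minimum of $\dim\mm M/\mm H$ over all $H$. It is attained when $H$ is general.

\begin{thm}\label{ThmLower}
In Setup \ref{Setup} we have
$$
\dim Z\;\geq\; n^2+2n-2a+2-\varepsilon\;\geq\; n^2+2n-2a-1.
$$
\end{thm}

\begin{proof}
Let $H\subseteq M$ be a general submodule of codimension one. It has
$$a'=\dim H/\mm H=a-1+\varepsilon$$
minimal generators. Let $P\subseteq C_n$ be the set of triples preserving $H$. With respect to a decomposition $\kk^n=H\oplus\kk$, such a triple consists of matrices
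$$
\begin{pmatrix}A_i&b_i\\0&p_i\end{pmatrix},\qquad (A_1,A_2,A_3)\in C_{n-1},\quad b_i\in H,\quad p_i\in\kk.
$$
These data range over the variety $Y=C_{n-1}\times H^3\times\kk^3$, which is irreducible of dimension $n^2-1+3n$. Set $B_i=A_i-p_i\,\mathrm{id}$. Then $P\subseteq Y$ is the zero set of
$$
F=(B_2b_3-B_3b_2,\;B_3b_1-B_1b_3,\;B_1b_2-B_2b_1)\in H^3.
$$
Since the $B_i$ commute, $F$ lies in the kernel of $(B_1,B_2,B_3):H^3\to H$ at every point of $Y$.

At the point $(x,y,z)$ this map has image $\mm H$. Choose a subspace $U\subseteq H^3$ of dimension $n-1-a'$ on which it is injective. The map remains injective on $U$ in a neighborhood of the point, and there the condition $F=0$ is equivalent to $F\in U$. The latter consists of $2(n-1)+a'$ equations. Hence the local dimension of $P$ at $(x,y,z)$ is at least $n^2+n+1-a'$.

Now let $\mathcal{I}$ be the variety of pairs formed by a triple in $C_n$ and an invariant hyperplane. It is a fiber bundle over $\bP^{n-1}$ with fiber $P$, so its local dimension at $((x,y,z),H)$ is at least $n^2+2n-a'$. On the other hand, the fiber of $\mathcal{I}\to C_n$ over $(x,y,z)$ is $\bP^{a-1}$, and $C_n$ has local dimension $\dim Z$ at this triple. Therefore $\dim Z+a-1\geq n^2+2n-a'$, as claimed.
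\end{proof}

\section{Strata of commuting pairs}\label{SecStrata}

We turn to the upper bound, beginning with the pair $(y,z)$. The next theorem holds for matrices of any size $n$.

\begin{thm}\label{ThmStrata}
Let $W$ be the set of pairs of commuting nilpotent $n\times n$ matrices with given invariants $(h_i)$ and $(s_i)$. Then
$$
\dim W\leq n^2-\frac12\Big(\sigma^2+\tau^2+\sum_{i\geq0}d_i^2\Big).
$$
Given also a sequence $(c_i)_{i\geq1}$, let $W'\subseteq W$ consist of the pairs for which some $v\in\bP^1$ satisfies $c_i(v)=c_i$ for all $i$. Then, setting $\gamma_i=c_{i+1}-c_{i+2}$,
$$
\dim W'\leq n^2+1-\frac12\Big(\sigma^2+\tau^2+c_1^2+\sum_{i\geq0}(d_i-\gamma_i)^2\Big).
$$
\end{thm}

\begin{proof}
A pair in $W$ determines the flag $F^i=\nn^iN$ and the subspace $T=\soc N$. We can write $\kk^n=\bigoplus_i(E_i\oplus T_i)$ with $F^i=\bigoplus_{l\geq i}(E_l\oplus T_l)$ and $T=\bigoplus_iT_i$. Put $e_i=\dim E_i=h_i-s_i$ and $n_i=\dim F^i$. The possible data $(F^\bullet,T)$ form one $\GL_n$-orbit. An element of the stabilizer sends $E_i$ to $F^i$ and $T_i$ to $T\cap F^i$, with no further condition besides invertibility. Hence the orbit has dimension
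$$
n^2-\sum_ie_in_i-\sum_{i\leq l}s_is_l=n^2-\sum_ie_in_i-\frac12\Big(\tau^2+\sum_is_i^2\Big).
$$

Fix $(F^\bullet,T)$. We count the commuting pairs satisfying $\nn T=0$ and $\nn F^i=F^{i+1}$ for all $i$, by extending them from $F^{i+1}$ to $F^i$. Such an extension vanishes on $T_i$. For each basis vector $g$ of $E_i$, the pair $(w,w')=(yg,zg)$ must lie in the kernel $K_i$ of the surjection
$$
F^{i+1}\oplus F^{i+1}\longrightarrow F^{i+2},\qquad (w,w')\longmapsto zw-yw'.
$$
So the extensions lie in the vector space $\Hom_\kk(E_i,K_i)$, of dimension $e_i(2n_{i+1}-n_{i+2})$. Since $2n_{i+1}-n_{i+2}-n_i=h_{i+1}-h_i$, we obtain
$$
\dim W\leq n^2-\frac{\tau^2}{2}+\sum_i\Big(e_i(h_{i+1}-h_i)-\frac{s_i^2}{2}\Big).
$$
As $s_i=h_i-e_i$ and $d_i=h_{i+1}-e_i$, the $i$-th summand equals $\frac12(h_{i+1}^2-h_i^2-d_i^2)$. This proves the first bound.

For the second bound we repeat the count with $v$ fixed; letting $v$ vary adds at most $1$ to the dimension. After a change of coordinates, $\ell_v=y$. Consider the map $K_i\to N_{i+1}$ sending $(w,w')$ to the class of $w$. Its image is
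$$
D_i=\{w\in N_{i+1}\,:\,zw\in yN_{i+1}\}.
$$
Indeed, if $w,w'\in F^{i+1}$ and $zw-yw'\in F^{i+3}=\nn F^{i+2}$, then we can correct $w$ and $w'$ by elements of $F^{i+2}$ to obtain an element of $K_i$. The map $z:N_{i+1}\to N_{i+2}/yN_{i+1}$ is surjective, so $\dim D_i=h_{i+1}-c_{i+2}$.

Thus there is a linear surjection $\Hom_\kk(E_i,K_i)\to\Hom_\kk(E_i,D_i)$ which records the map $y:E_i\to N_{i+1}$. The condition $c_{i+1}(v)=c_{i+1}$ says that this map has rank $h_{i+1}-c_{i+1}$. Its codimension is the product of the two coranks, namely $(c_{i+1}-d_i)\gamma_i$. Finally,
$$
d_i^2+2(c_{i+1}-d_i)\gamma_i=(d_i-\gamma_i)^2+c_{i+1}^2-c_{i+2}^2,
$$
and summing over $i$ gives the second bound.
\end{proof}

We return to Setup \ref{Setup}. Let $Z'$ be the closure of the image of $Z_0$ under the map that forgets the first matrix. Define the integer $\kappa$ by
\begin{equation}\label{EqKappa}
\dim Z'=n^2-\sigma\tau-\kappa .
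\end{equation}

\begin{cor}\label{CorKappa}
The following estimates hold.
\begin{enumerate}
\item $\kappa\geq\frac12d(d+1)\geq0$.
\item If $d>0$ and $n<\sigma+h_1+\frac12d(d+1)$, then $\kappa+t\geq\frac12d(d+1)+1$.
\item $\kappa\geq\frac12c(c+1)-1$.
\item If $c_1(v)=c_2(v)$ for some $v$, then $\kappa\geq\frac12\big(c_1(v)^2+d^2\big)-1$.
\end{enumerate}
\end{cor}

\begin{proof}
The nonempty sets $W$ and $W'$ are constructible and finite in number. Since $(y,z)$ is general in $Z'$, each of them that contains $(y,z)$ contains a dense subset of $Z'$. Hence
$$
2\kappa\geq t^2+\sum_{i\geq0}d_i^2,
\qquad
2\kappa+2\geq t^2+c_1(v)^2+\sum_{i\geq0}(d_i-\gamma_i)^2
$$
for every $v$, where $\gamma_i=c_{i+1}(v)-c_{i+2}(v)$. Part (iv) follows by keeping only the term $i=0$.

By \eqref{EqBasic} we have $\sum_{i\geq1}d_i=t-d$ and $\sum_{i\geq0}(d_i-\gamma_i)=t-c_1(v)$. Every integer $b$ satisfies $b^2\geq-b$, and $t^2\geq t$. This gives (i) and (iii).

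Suppose that the conclusion of (ii) fails. Then $t=0$ and $\sum_{i\geq1}d_i^2=d=-\sum_{i\geq1}d_i$. So $d_i\in\{0,-1\}$ for $i\geq1$, and the value $-1$ occurs $d$ times. In particular $h_1\geq h_2\geq\cdots$. If $d_i=-1$, then $h_{i+1}<h_i$. Also $h_{i+1}>0$, since otherwise $s_i=h_i$ and $d_i=0$. Thus $h_2,h_3,\ldots$ take at least $d$ distinct positive values, and $n\geq\sigma+h_1+\frac12d(d+1)$.
\end{proof}

\section{Estimates for endomorphisms}\label{SecEnd}

It remains to bound the dimension of $\rr$, the space of choices for the matrix $x$. We treat separately the kernel and the image of the natural map $\rr\to\End_\kk(N_0)$.

The kernel is $\Hom_R(N,\nn N)$. We measure it by the integer
\begin{equation}\label{EqEta}
\eta=\dim\Hom_R(N,\nn N)-\sigma\tau-2m .
\end{equation}
Let $j\leq\sigma$ be the least dimension of a subspace $G\subseteq N_0$ such that $VG=N_1$. A general subspace of dimension $j$ then has this property.

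Dualizing the surjection $R_i\otimes N_0\to N_i$, we regard $N_i^*$ as a subspace of $R_i^*\otimes N_0^*$. For $v\in\bP^1$ let $v^i\in R_i^*$ be the evaluation at $v$, which is defined up to a scalar, and set
$$
A^i_v=\{\alpha\in N_0^*\,:\,v^i\otimes\alpha\in N_i^*\}.
$$
The functionals on $N_i$ that vanish on $\ell_vN_{i-1}$ are exactly the elements of $v^i\otimes A^i_v$. In particular, $\dim A_v^i=c_i(v)$.

\begin{lemma}\label{LemSweep}
Let $i\geq1$ and suppose $j\geq2$. Assume that a general subspace $G\subseteq N_0$ of dimension $j-1$ is annihilated by a nonzero element of some $A^i_v$. Then $c_i(v)\geq j$ for some $v$, or $h_i>(i+1)(j-1)$.
\end{lemma}

\begin{proof}
The closed set $\bigcup_v\bP(A_v^i)\subseteq\bP(N_0^*)$ meets a general linear subspace of codimension $j-1$, so its dimension is at least $j-1$. Suppose that $\dim A_v^i\leq j-1$ for all $v$. Then the $A^i_v$ include infinitely many distinct subspaces of dimension $j-1$.

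Choose distinct points $v_0,\ldots,v_i,v$ whose subspaces have dimension $j-1$, with $A_v^i\neq A^i_{v_0}$. Pick $\alpha\in A_v^i\setminus A^i_{v_0}$. The functionals $v_0^i,\ldots,v_i^i$ form a basis of $R_i^*$, and all coordinates of $v^i$ in this basis are nonzero. Hence $v^i\otimes\alpha\in N_i^*$ does not belong to the subspace $\bigoplus_lv_l^i\otimes A^i_{v_l}\subseteq N_i^*$, which has dimension $(i+1)(j-1)$.
\end{proof}

\begin{prop}\label{PropEta}
The following statements hold.
\begin{enumerate}
\item $\eta\leq(j-2)m$.
\item $j\leq c$ or $h_1\geq2j-1$.
\item If $j\geq2$, $h_1=2j-1$, $h_2\leq3j-3$, and $c_2(v)<j$ for all $v$, then $\eta\leq(j-3)m+\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N'\subseteq N$ be a submodule generated by $l$ elements. A homomorphism $N'\to\nn N$ is determined by $l$ vectors in a space of dimension $m+\tau$. Taking a composition series of $N/N'$, we get
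\begin{equation}\label{EqHom}
\dim\Hom_R(N,\nn N)\leq l(m+\tau)+\tau\dim N/N'.
\end{equation}

(i) Let $N'$ be generated by lifts of a basis of a $j$-dimensional subspace $G$ with $VG=N_1$. By Nakayama's lemma $\nn N'=\nn N$, so $\dim N/N'=\sigma-j$. Now apply \eqref{EqHom}.

(ii) Suppose that $h_1\leq2j-2$; then $j\geq2$, as $h_1>0$. Let $g_1,\ldots,g_{j-1}\in N_0$ be general, with span $G$. The map $V^{j-1}\to N_1$ given by $(\ell_l)\mapsto\sum\ell_lg_l$ is not surjective, so it is not injective. Take an element $(\ell_l)$ of its kernel with, say, $\ell_1\neq0$.

Replacing $g_1$ by $g_1+\lambda g$, for any $g\in N_0$, cannot increase the rank of this map. By Lemma \ref{LemRank} we have $\ell_1N_0\subseteq VG$. Therefore a nonzero functional on $N_1/VG$ has the form $v^1\otimes\alpha$, where $v$ is the zero of $\ell_1$ and $\alpha(G)=0$. Lemma \ref{LemSweep} with $i=1$ gives $c\geq j$.

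(iii) Since $h_1=2j-1$, any $j$ general vectors of $N_0$ satisfy a nontrivial relation with coefficients in $V$. Omit a vector that occurs in it. The others span a general subspace $G$ of dimension $j-1$, and $\dim N_1/VG=1$.

Let $Q=\gr N/RG$, so that $\dim Q_1=1$. Choose $g\in Q_0$ with $Vg=Q_1$, and choose $v$ with $\ell_vg=0$. Then $\ell_vQ_1=0$. So any nonzero functional on $Q_2$ has the form $v^2\otimes\alpha$ with $\alpha(G)=0$. If $Q_2\neq0$ for general $G$, then Lemma \ref{LemSweep} with $i=2$ contradicts the hypotheses. Hence $Q_2=0$ and $\dim Q=\sigma-j+2$.

Let $N'$ be generated by lifts of a basis of $G$. Then $\gr(N/N')$ is a quotient of $Q$, and we conclude by \eqref{EqHom} with $l=j-1$.
\end{proof}

Next we consider the image $\uu\subseteq\End_\kk(N_0)$ of $\rr$. Write $\bar\varphi\in\uu$ for the image of $\varphi\in\rr$. The cokernel of $\bar x$ is $M/\mm M$, so $\bar x$ has rank $\sigma-a$. We combine $\dim\uu$ with the terms of Theorem \ref{ThmLower} by setting
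\begin{equation}\label{EqXi}
\xi=\dim\uu-2(\sigma-a)+\varepsilon .
\end{equation}
Let $L$ be the kernel of $V\otimes N_0\to N_1$, let $\Sigma\subseteq N_0$ be the smallest subspace with $L\subseteq V\otimes\Sigma$, and let $f=\sigma-\dim\Sigma$. For every $v$ we have $\Sigma^\perp\subseteq A_v^1$, and the kernel of $\ell_v:N_0\to N_1$ lies in $\Sigma$. Hence
\begin{equation}\label{EqF}
f\leq c,\qquad f\leq h_1-c .
\end{equation}
Finally, let $\mu_i=\dim\bar x^{i-1}N_0/\bar x^iN_0$ for $i\geq1$, so that $\mu_1=a$.

\begin{lemma}\label{LemGeneric}
The following statements hold.
\begin{enumerate}
\item $\sigma-a\leq f$.
\item If $\varepsilon\geq2$, then $a\leq f$.
\item If $\varepsilon=3$, then $\mu_2=a$.
\item $\dim\uu\leq\binom{\sigma}{2}-\sum_i\binom{\mu_i}{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The triple $(x,y+\lambda x,z)$ lies in $Z_0$ for all $\lambda$. Since $(x,y,z)$ is general, the rank of $(y+\lambda x,z):N\oplus N\to N$ is largest at $\lambda=0$. By Lemma \ref{LemRank}, a relation $yw+zw'=0$ implies $xw\in\nn N$. In the same way, it implies $xw'\in\nn N$. Every element of $L$ lifts to such a relation, because $\nn^2N=y\nn N+z\nn N$. Thus $\bar x(\Sigma)=0$, and $\rank\bar x\leq f$.

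(ii) Over a dense $\GL_3$-stable open subset of $Z_0$, the pairs formed by a triple and an invariant hyperplane $H$ make up a projective bundle. On a dense open subset of this bundle, the kernel of \eqref{EqEpsilon} defines a $\GL_3$-equivariant map to the Grassmannian of subspaces of $S_1$ of dimension $3-\varepsilon\leq1$. This Grassmannian is homogeneous, so for a general pair the kernel meets $V$ trivially.

Let $H\subseteq M$ be general, defined by $\alpha\in(M/\mm M)^*\subseteq N_0^*$. If $yw+zw'\in\nn^2N$, then $\alpha(w)y+\alpha(w')z$ lies in the kernel of \eqref{EqEpsilon}, as $\nn^2N\subseteq\mm H$. So $\alpha(w)=\alpha(w')=0$, which shows that $\alpha\in\Sigma^\perp$. Since $\alpha$ is general, $(M/\mm M)^*\subseteq\Sigma^\perp$.

(iii) In this case \eqref{EqEpsilon} is injective for every $H$. So the kernel of $S_1\otimes M/\mm M\to\mm M/\mm^2M$ is annihilated by $1\otimes\alpha$ for every $\alpha\in(M/\mm M)^*$, and this map is an isomorphism. Consequently $\bar xN_0/\bar x^2N_0=\mm M/(\nn M+\mm^2M)$ has dimension $a$.

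(iv) For each $i$, the dimension of $M/(x^i,y,z)M$ takes its least value on $Z_0$ at a general triple. By Proposition \ref{PropLocal}, it follows that $\rank\bar\varphi^i\leq\rank\bar x^i$ for all $\varphi\in\rr$. Hence the conjugacy class $O$ of $\bar x$ meets $\uu$ in a dense subset. Since $\uu$ is a nilpotent associative algebra, in a suitable basis it is contained in the space $\mathfrak{t}$ of strictly upper triangular matrices. Thus $\dim\uu\leq\dim(O\cap\mathfrak{t})$.

We have $\dim O=\sigma^2-\sum\mu_i^2$. By Spaltenstein's theorem \cite{Sp}, the variety of complete flags preserved by $\bar x$ has dimension $\sum\binom{\mu_i}{2}$. Counting in two ways the pairs formed by an element of $O$ and a flag that it preserves, we find
$$
\dim(O\cap\mathfrak{t})=\dim O+\sum_i\binom{\mu_i}{2}-\binom{\sigma}{2}=\binom{\sigma}{2}-\sum_i\binom{\mu_i}{2}.
$$
\end{proof}

\begin{prop}\label{PropXi}
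We have $\xi\leq\binom{\sigma-2}{2}+2$. If $2f<\sigma$, then $\xi\leq1+f(\sigma-2)-\binom{f+1}{2}$.
\end{prop}

\begin{proof}
By Lemma \ref{LemGeneric}(iv),
$$
\xi\leq\sum_{l=a}^{\sigma-1}(l-2)+\varepsilon-\binom{\mu_2}{2}.
$$
If $a\geq2$, then the sum is at most $\binom{\sigma-2}{2}$, and $\varepsilon-\binom{\mu_2}{2}\leq2$ by Lemma \ref{LemGeneric}(iii). If $a=1$, then the sum equals $\binom{\sigma-2}{2}-1$, and $\varepsilon\leq3$. This proves the first bound.

Suppose that $2f<\sigma$. Then $a\geq\sigma-f>f$ by Lemma \ref{LemGeneric}(i), so $\varepsilon\leq1$ by Lemma \ref{LemGeneric}(ii). Since $\sigma-f\geq2$, the sum is at most $\sum_{l=\sigma-f}^{\sigma-1}(l-2)=f(\sigma-2)-\binom{f+1}{2}$.
\end{proof}

\section{Irreducibility}\label{SecIrreducibility}

We first express the comparison of the two bounds on $\dim Z$ as a single inequality.

\begin{prop}\label{PropInequality}
In Setup \ref{Setup} we have $\xi+\eta\geq\kappa+2\tau-1$.
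\end{prop}

\begin{proof}
By Proposition \ref{PropLocal}, the general fiber of $Z_0\to Z'$ has dimension $\dim\rr=\dim\uu+\dim\Hom_R(N,\nn N)$. Using Lemma \ref{LemElementary}, \eqref{EqKappa} and \eqref{EqEta}, we obtain
$$
\dim Z=n^2+3-\kappa+\dim\uu+\eta+2m.
$$
By Theorem \ref{ThmLower} this is at least $n^2+2n-2a+2-\varepsilon$. Substitute $n=m+\sigma+\tau$ and use \eqref{EqXi}.
\end{proof}

\begin{thm}\label{ThmMain}
The variety $C_n$ is irreducible for all $n\leq14$.
\end{thm}

\begin{proof}
Suppose not, so that $n\leq14$ in Setup \ref{Setup}. We contradict Proposition \ref{PropInequality} by proving
\begin{equation}\label{EqGoal}
\xi+\eta\;\leq\;\kappa+2\tau-2\;=\;\kappa+2t+2\sigma-2 .
\end{equation}
We have $0\leq m\leq14-2\sigma$, so $2\leq\sigma\leq7$. Proposition \ref{PropXi} gives the second row of the following table.
$$
\begin{array}{c|cccccc}
\sigma&2&3&4&5&6&7\\ \hline
m\leq&10&8&6&4&2&0\\
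\xi\leq&2&2&3&5&8&12\\
2\sigma-2&2&4&6&8&10&12
\end{array}
$$
We use Proposition \ref{PropEta}(i), (ii) and the inequalities \eqref{EqBasic} without further mention. The same applies to Corollary \ref{CorKappa}(i), (iii), which give
$$
\kappa\geq1,\,3,\,6\quad\text{for}\quad d=1,\,2,\,3,
\qquad\qquad
\kappa\geq5\ \text{ for }c\geq3,\qquad\kappa\geq9\ \text{ for }c\geq4.
$$
If $j\leq2$ or $m=0$, then $\eta\leq0$, and \eqref{EqGoal} follows from the table. Thus we may assume that $3\leq j\leq\sigma\leq6$.

\smallskip
\underline{Case $\sigma=3$.} Here $j=3$, $\xi\leq2$ and $\eta\leq8$. So \eqref{EqGoal} holds whenever $\kappa\geq6$, and in particular when $h_1=6$.

If $h_1\leq4$, then $c=3$ and $\kappa\geq5$. Moreover $f\leq1$ by \eqref{EqF}, so $\xi\leq1$ by Proposition \ref{PropXi}. Hence $\xi+\eta\leq9\leq\kappa+4$.

Let $h_1=5$, so that $d=2$, $\kappa\geq3$ and $h_2\leq6$. If $c_2(v)=3$ for some $v$, then $c_1(v)=3$, and Corollary \ref{CorKappa}(iv) gives $\kappa\geq6$. Otherwise $\eta\leq\tau$ by Proposition \ref{PropEta}(iii), and $\xi+\eta\leq\tau+2\leq\kappa+2\tau-2$.

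\smallskip
\underline{Case $\sigma=4$.} Here $\xi\leq3$. Suppose that $j=3$. Then $\eta\leq6$, and \eqref{EqGoal} holds if $\kappa\geq3$. If $\kappa\leq2$, then $c\leq2$ and $d\leq1$. This forces $h_1=5$, whence $\kappa\geq1$ and $h_2\leq5$. Proposition \ref{PropEta}(iii) gives $\eta\leq\tau$, and $\xi+\eta\leq\tau+3\leq\kappa+2\tau-2$.

Suppose that $j=4$. If $c=4$, then $\xi+\eta\leq3+12\leq\kappa+6$. If $c\leq3$, then $h_1=7$ and $h_2\leq3$. Proposition \ref{PropEta}(iii) gives $\eta\leq m+\tau=n-4\leq10$. Since $n<4+7+6$, Corollary \ref{CorKappa}(ii) gives $\kappa+t\geq7$. Hence $\xi+\eta\leq13\leq\kappa+2t+6$.

\smallskip
\underline{Case $\sigma=5$.} If $c\geq4$, then $\xi+\eta\leq5+12\leq\kappa+8$. If $c=3$, then $h_1\leq8$ and $j\leq4$, so $\xi+\eta\leq5+8\leq\kappa+8$.

Let $c\leq2$. Then $h_1\leq7$ and $j\leq4$. Moreover $f\leq2$ by \eqref{EqF}, so $\xi\leq4$ by Proposition \ref{PropXi}. If $j=3$, then $\xi+\eta\leq4+4\leq\kappa+8$. If $j=4$, then $h_1=7$. Since $n<5+7+3$, Corollary \ref{CorKappa}(ii) gives $\kappa+t\geq4$. Hence $\xi+\eta\leq4+8\leq\kappa+2t+8$.

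\smallskip
\underline{Case $\sigma=6$.} If $c\geq4$, then $\xi+\eta\leq8+8\leq\kappa+10$. Otherwise $j\leq4$, because $h_1\leq n-6\leq8$, and so $\eta\leq4$. If $c=3$, then $\xi+\eta\leq8+4\leq\kappa+10$. If $c\leq2$, then $f\leq2$, so $\xi\leq6$ by Proposition \ref{PropXi} and $\xi+\eta\leq10\leq\kappa+10$.
\end{proof}

\begin{cor}\label{CorQuot}
For $n\leq14$ and every $q\geq1$, the scheme $\Quot^n(\mathcal{O}_{\bA^3}^{\oplus q})$ of quotients of length $n$ is irreducible.
\end{cor}

\begin{proof}
Consider the open subset of $C_n\times(\kk^n)^q$ where the $q$ vectors generate the $S$-module defined by the triple. It is nonempty, so it is irreducible by Theorem \ref{ThmMain}. Its tautological family of quotients of $S^q$ defines a surjective morphism onto the Quot scheme.
\end{proof}

\begin{remark}
The hypothesis $n\leq14$ enters only in the proof of Theorem \ref{ThmMain}. Theorem \ref{ThmLower} and Proposition \ref{PropInequality} hold for the least $n$ such that $C_n$ is reducible, which now satisfies $15\leq n\leq29$. Several of the inequalities in the last proof have no slack when $n=14$, so treating $n=15$ in this way would require sharper estimates.
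\end{remark}

\end{document}
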